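\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newcommand{\ra}{\rightarrow}
\newcommand{\sm}{\wedge}
\newcommand{\pt}{\ast}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\dn}{\!\downarrow\!}
\newcommand{\twiddles}{\begin{center} $\sim\sim\sim\sim\sim$ \end{center}}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Haunt}{Haunt}
\DeclareMathOperator{\Specter}{Specter}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\haut}{haut}

\newtheorem{theorem}{Theorem}[section]
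\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Frames and the Classification of Twisted Parametrized Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A haunt is a bundle of categories with fibre the category of spectra, and its sections are called twisted parametrized spectra or specters. Douglas classified haunts by maps to $B\Pic(S^0)$ and specters by lifts of those maps. We give a short proof of this classification, for the whole space of haunts and the whole category of specters. The functor of sections of one fixed bundle over $B\Pic(S^0)$ is adjoint to a functor of frames, and every space of frames is contractible. Haunts are then classified by a single application of Quillen's Theorem~A, and specters by the fact that taking sections turns colimits into limits. We use neither the Dwyer--Kan classification theorems, nor the straightening of cartesian fibrations, nor the theory of presentable $\infty$-categories.
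\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

When the polarization of an infinite-dimensional manifold is nontrivial, one cannot expect its Floer homotopy type to be an ordinary spectrum. To house such homotopy types Douglas~\cite{douglas} introduced \emph{haunts}, which are local systems of categories of spectra, and their sections, the \emph{specters}. His theory rests on a classification in three parts. The self-equivalences of the category $\Sp$ of spectra form the Picard space $\Pic(S^0)$; the space of haunts on $B$ is the space of maps $B \ra B\Pic(S^0)$; and the specters for a haunt are the lifts of its classifying map to a universal bundle of categories.

In~\cite{douglas} each part has its own machinery. The first is sketched using quasi-categories. The second combines two theorems of Dwyer and Kan~\cite{dk}, one identifying a weak equivalence component with a classifying space and one commuting nerves with homotopy limits; a version for all model categories was later proved by Blomgren and Chach\'olski~\cite[Theorem B]{bc}. The third depends on a lemma, stated without proof, that expresses a homotopy limit of categories as a category of sections. The modern treatments of Ando, Blumberg, and Gepner~\cite[Appendix A]{abg} and of Hedenlund and Moulinos~\cite{hm} work with presentable stable $\infty$-categories, among which $\Sp$ is the tensor unit. From that viewpoint the three parts follow quickly from three large theorems: the universal property of $\Sp$ among presentable categories~\cite[1.4.4.6]{ha}, the rectification of diagrams~\cite[4.2.4.4]{htt}, and the computation of limits by straightening~\cite[3.3.3.2]{htt}.

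The aim of this paper is to prove the classification without those theorems. We start from the bundle given by the smash product and construct haunts as its local sections. The ways of presenting a given haunt in this form make up a homotopy limit of contractible spaces. This one observation replaces both theorems of Dwyer and Kan, and it makes the description of specters nearly tautological.

Several ingredients are borrowed. The contractibility of our spaces of frames is Voevodsky's univalence condition, and the contractibility of the space of presentations is the analogue, for strict diagrams, of a theorem on Kan fibrations in Kapulkin and Lumsdaine~\cite[Theorem 3.5.3]{kl}. Classifying torsors by contractible objects over a classifying space is the method of Jardine~\cite{jardine}. Lemma~\ref{lex} and its tower argument are due to Lurie~\cite[1.4.2.23]{ha}; we include the proof, and need nothing further from the theory of stabilization. What we have not found elsewhere is the argument of section~\ref{frames}, which obtains both classifications from one strict adjunction.

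\subsection{Overview}

Section~\ref{bundles} fixes the models, lists the standard facts we use, and states the classification as theorem~\ref{main}. Haunts and specters have the meaning given to them in~\cite[3.3 and 3.7]{douglas}, which is the form in which the classification is proved there. We do not revisit their comparison with sheaves of categories on a topological space, for which see~\cite{hm}.

Section~\ref{adjunction} constructs the adjunction between sections and frames. Haunts are classified in section~\ref{haunts} and specters in section~\ref{specters}. The only property of spectra used in these sections is the identification of their self-equivalences. It is deduced from the Yoneda lemma in section~\ref{autos}, which is independent of section~\ref{frames}.

\section{Bundles of Categories of Spectra} \label{bundles}

The units of a ring $R$ act on $R$, and the associated bundle $ER^{\times} \times_{R^{\times}} R \ra BR^{\times}$ is the universal flat line bundle. In this section we build the corresponding bundle with the category of spectra in place of $R$.

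\subsection{Complete Segal Spaces} \label{css}

A space is a simplicial set, and contractible means weakly contractible. We write $N$ for the nerve. The category of simplices $s(B)$ of a space $B$ has a morphism $\sigma \ra \theta^*\sigma$ for each simplicial operator $\theta$, and $Ns(B)$ is naturally weakly equivalent to $B$. Simplicial spaces carry the Reedy model structure. Its cofibrations are the monomorphisms, and its weak equivalences, which we call \emph{equivalences}, are the levelwise ones. We regard a space as a constant simplicial space.

Complete Segal spaces are the fibrant objects in a left Bousfield localization of this structure~\cite{rezk}. For such an object $C$, the space $C_0$ is the classifying space of the equivalences in $C$. The localization is connected to the model category of simplicial categories, in which~\cite{douglas} is phrased, by a chain of Quillen equivalences~\cite{bergner1}. The derived functors are mutually inverse up to natural weak equivalences. Applied objectwise, they therefore preserve the homotopy type of the nerve of a category of diagrams and weak equivalences. They also preserve homotopy limits, homotopy colimits, and monoids of homotopy automorphisms. So we may work with complete Segal spaces throughout. As for size, we use three nested universes: spectra lie in the first, simplicial spaces and indexing categories in the second, and nerves of categories of simplicial spaces in the third.

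Let $D$ be a category, $T$ a contravariant diagram of spaces on $D$, and $F$ a covariant one. The bar construction $B(T,D,F)$ is the diagonal of
\[
[m] \mapsto \coprod_{d_0 \ra \cdots \ra d_m} T(d_m) \times F(d_0).
\]
We use the same notation when $D$ is a simplicial monoid, and we apply it levelwise when $F$ takes values in simplicial spaces. We need three classical facts.
\begin{enumerate}
\item[(F1)] \emph{Quillen's Theorem A}~\cite{quillen}. A functor $\Phi$ is a weak equivalence on nerves if the comma category $y \dn \Phi$ has contractible nerve for every object $y$ of the target.
\item[(F2)] \emph{The Bousfield--Kan formulas}~\cite[Chapter 18]{hirsch}. The homotopy colimit of a diagram $F$ of complete Segal spaces is $B(\pt,D,F)$, and its homotopy limit is the end $\int_d F(d)^{N(D \downarrow d)}$, formed levelwise.
\item[(F3)] \emph{Puppe's theorem}~\cite{puppe}, \cite[1.6]{segal}. If the morphisms of $D$ act on $F$ by weak equivalences, then the fibre $F(d)$ of $B(T,D,F) \ra B(T,D,\pt)$ over a vertex $t \in T(d)$ is also the homotopy fibre.
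\end{enumerate}

Suppose $V \ra Y$ is a map from a simplicial space to a space, and $f \colon A \ra Y$ is a map of spaces. After replacing $V \ra Y$ by an equivalent Reedy fibration, define
\[
\Lift(f,V)_n = \Map_Y(A,V_n).
\]
Up to equivalence this is unchanged by a homotopy of $f$, by precomposing $f$ with a weak equivalence, and by levelwise homotopy cartesian base change.

\begin{remark}
If the homotopy fibres $V_y$ are equivalent to complete Segal spaces, then so is $V$, and hence $\Lift(f,V)$ is the derived category of functors $A \ra V$ over $Y$. Indeed, the Segal and completeness conditions ask that the derived functor $\Map(-,V)$ invert certain maps between simplicial spaces $K$ with contractible realization. For such $K$ we have $\Map(K,Y) \simeq Y$, so $\Map(K,V)$ fibres over $Y$ with fibres $\Map(K,V_y)$, and the conditions can be checked fibrewise.
\end{remark}

\subsection{The Picard Monoid and Its Bundle}

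Let $\CC$ be the category of cofibrant symmetric spectra~\cite{hss}, replaced by an equivalent strict monoidal category. Its smash product preserves stable equivalences. Let $G=\Pic(S^0)$ be the nerve of the category of invertible spectra in $\CC$ and stable equivalences. This is a simplicial monoid, and $\pi_0 G$ is a group.

The monoid $G$ acts by smash product on the simplicial space $[n] \mapsto Nw(\CC^{[n]})$, where $w$ denotes the subcategory of objectwise stable equivalences. A Reedy fibrant replacement of this simplicial space is a complete Segal space corresponding to the hammock localization of spectra~\cite[8.3]{rezk},~\cite{bergner2}. We make the replacement equivariantly, by applying the small object argument to the maps $G \times j$ for $j$ a generating trivial cofibration, and we call the result $\Sp$. The action gives a map of simplicial monoids
\[
\mu \colon G \ra \haut(\Sp),
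\]
where $\haut(\Sp) \subset \Map(\Sp,\Sp)$ consists of the components of equivalences.

Choose a weak equivalence from $BG$ to a Kan complex $X$, with base point $x_0$. Factor the projection of the Borel construction as an equivalence followed by a Reedy fibration:
\[
B(\pt,G,\Sp) \xrightarrow{\ \simeq\ } U \longrightarrow X.
\]
By (F3) the map from $\Sp$ to the fibre $U_{x_0}$ is an equivalence. In degree zero $U \ra X$ is a model for $E\Pic(S^0) \times_{\Pic(S^0)} \Sp_w \ra B\Pic(S^0)$, where $\Sp_w = \Sp_0$ is the space of spectra.

\subsection{The Classification}

\begin{defn}
Let $\WW$ be the category whose objects are the complete Segal spaces equivalent to $\Sp$ and whose morphisms are the equivalences. A \emph{haunt} on a small category $D$ is a functor $H \colon D \ra \WW$, and $\Haunt_D$ is the functor category $\WW^D$. The category of \emph{specters} for $H$ is $\Specter_H = \holim_D H$. A haunt on a space $B$ is a haunt on $s(B)$.
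\end{defn}

Besides $U \ra X$ there is a tautological bundle $V \ra N\WW$, where $V = B(\pt,\WW,\id)$ is the homotopy colimit of all the objects of $\WW$. This is the specter classifying fibration of~\cite{douglas}.

\begin{theorem} \label{main}
Let $D$ be a small category.
\begin{enumerate}
\item[(a)] The map $\mu \colon \Pic(S^0) \ra \haut(\Sp)$ is a weak equivalence of simplicial monoids. Thus $X$ is a model for both $B\Pic(S^0)$ and $B\haut(\Sp)$.
\item[(b)] There is a weak equivalence $N\Haunt_D \simeq \Map(ND,X)$.
\item[(c)] If the haunt $H$ corresponds under \textup{(b)} to $h \colon ND \ra X$, then there are equivalences of complete Segal spaces
\[
\Specter_H \simeq \Lift(h,U) \simeq \Lift(NH,V).
\]
In particular the space of specters is the space of lifts of $h$ to $E\Pic(S^0) \times_{\Pic(S^0)} \Sp_w$.
\end{enumerate}
\end{theorem}

\noindent For $D = s(B)$, so that $ND \simeq B$, these are Theorems 3.11, 3.4, and 3.8 of~\cite{douglas}, together with Corollary 3.10. Passing to components gives Propositions 2.8 and 2.16 there: haunts are classified by $[B,B\Pic(S^0)]$, and specters by homotopy classes of lifts.

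\section{Frames and Classifying Maps} \label{frames}

A free rank-one $R$-module $L$ has a set of frames, the isomorphisms $L \ra R$. The units permute the frames simply transitively, so the homotopy orbit space is contractible. That orbit space maps to $BR^{\times}$, and $L$ is recovered as the module of flat sections of the universal line bundle over it. We carry out the same construction for categories of spectra. Throughout this section we assume theorem~\ref{main}(a).

\subsection{Sections and Frames} \label{adjunction}

For a space $A$ over $X$, let $\Gamma(A)$ be the simplicial space of sections,
\[
\Gamma(A)_n = \Map_X(A,U_n).
\]
For a simplicial space $C$, let $M(C)$ be the space over $X$ whose $k$-simplices are the pairs consisting of a simplex $\Delta^k \ra X$ and a map $\Delta^k \times C \ra U$ covering it. Then
\begin{equation} \label{adj}
\Hom(C,\Gamma(A)) \cong \Hom_X(A \times C,U) \cong \Hom_X(A,M(C)).
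\end{equation}
The pushout product of a monomorphism of spaces with a monomorphism of simplicial spaces is a monomorphism, and it is an equivalence if either factor is. Since $U \ra X$ is a Reedy fibration, $\Gamma$ and $M$ therefore take cofibrations to fibrations and trivial cofibrations to trivial fibrations. All objects are cofibrant, so by Ken Brown's lemma both functors preserve weak equivalences. Moreover $\Gamma(A)$ is Reedy fibrant, and $M(C) \ra M(\emptyset) = X$ is a Kan fibration with fibres $\Map(C,U_x)$.

\begin{defn}
A \emph{frame} of $C \in \WW$ is a vertex $(x, f \colon C \ra U_x)$ of $M(C)$ for which $f$ is an equivalence. The space of frames $\Fr(C) \subset M(C)$ consists of the simplices all of whose vertices are frames.
\end{defn}

\begin{lemma} \label{galois}
The space $\Fr(C)$ is a union of components of $M(C)$. If $A$ is a contractible space over $X$, then $\Gamma(A)$ lies in $\WW$, and \eqref{adj} restricts to a natural bijection
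\[
\Hom_{\WW}(C,\Gamma(A)) \cong \Hom_X(A,\Fr(C)).
\]
\end{lemma}

\begin{proof}
For each vertex $a$ of $A$, lying over $x$ say, the restriction $\Gamma(A) \ra \Gamma(a) = U_x$ is an equivalence. Hence a map $C \ra \Gamma(A)$ is an equivalence if and only if its adjoint takes some vertex of $A$ to a frame, and if and only if it takes every vertex to a frame. The case $A = \Delta^1$ shows that $\Fr(C)$ is a union of components. It also shows that the fibres of $U$ over the connected space $X$ are all equivalent to $U_{x_0} \simeq \Sp$. Thus $\Gamma(A) \in \WW$, and the bijection follows.
\end{proof}

\begin{lemma} \label{contractible}
For every $C \in \WW$, the space $\Fr(C)$ is a contractible Kan complex.
\end{lemma}

\begin{proof}
It is a union of components of $M(C)$, so it is fibred over the Kan complex $X$. An equivalence $C \ra C'$ induces a weak equivalence $M(C') \ra M(C)$ under which the preimage of $\Fr(C)$ is $\Fr(C')$. We may therefore assume $C = \Sp$.

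Put $EG = B(\pt,G,G)$. The action map $EG \times \Sp \ra B(\pt,G,\Sp) \ra U$ is adjoint to a map $EG \ra \Fr(\Sp)$ covering $BG \ra X$. By (F3), the map of homotopy fibres is $\mu \colon G \ra \haut(\Sp)$ followed by composition with the equivalence $\Sp \ra U_{x_0}$. This is a weak equivalence by theorem~\ref{main}(a). Hence $\Fr(\Sp) \simeq EG \simeq \pt$.
\end{proof}

\subsection{Haunts} \label{haunts}

The contractible spaces $E(d) = N(d \dn D)$ will serve as a cover of $ND$. They form a contravariant diagram $E$ on $D$. A simplex of $E(d)$ is a chain $d \ra d_0 \ra \cdots \ra d_m$, and it is degenerate exactly when $d_0 \ra \cdots \ra d_m$ is. So $E$ is built by attaching one cell $\Hom_D(-,d_0) \times \Delta^m$ for each nondegenerate simplex $d_0 \ra \cdots \ra d_m$ of $ND$, and $\colim E = ND$.

A $k$-simplex $h \colon ND \times \Delta^k \ra X$ of $\Map(ND,X)$ makes each $E(d) \times \Delta^k$ a contractible space over $X$. It therefore defines a haunt of local sections,
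\[
H_h(d) = \Gamma(E(d) \times \Delta^k).
\]
Restriction along simplicial operators makes $h \mapsto H_h$ a functor
\[
\Phi \colon s(\Map(ND,X)) \ra \Haunt_D.
\]

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We show that $N\Phi$ is a weak equivalence. Fix a haunt $H$. An object of $H \dn \Phi$ is a simplex $h$ together with a natural equivalence $H \ra H_h$. By lemma~\ref{galois}, this is a simplex $h$ together with a natural family of maps
\[
E(d) \times \Delta^k \ra \Fr(H(d))
\]
over $X$. Conversely, any natural family of such maps lies over $X$ for exactly one $h$, since $\colim (E \times \Delta^k) = ND \times \Delta^k$. The objects of $H \dn \Phi$ are thus the simplices of the space of natural transformations $\Map(E,\Fr \circ H)$, and its morphisms are the simplicial operators:
\[
H \dn \Phi \;\cong\; s\bigl(\Map(E,\Fr \circ H)\bigr).
\]

Every map $E \times \partial\Delta^k \ra \Fr \circ H$ extends over $E \times \Delta^k$, one cell of $E$ at a time. Indeed, each step asks us to extend a map $\partial(\Delta^m \times \Delta^k) \ra \Fr(H(d_0))$ over $\Delta^m \times \Delta^k$, which is possible by lemma~\ref{contractible}. So $\Map(E,\Fr \circ H)$ is contractible, and (F1) gives
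\[
\Map(ND,X) \simeq Ns(\Map(ND,X)) \simeq N\Haunt_D. \qedhere
\]
\end{proof}

\subsection{Specters} \label{specters}

A specter for $H_h$ is a coherent family of sections over the pieces $E(d)$ of the cover. We check that this is the same as a section over $ND$.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The haunt $H$ is joined to $H_h$ by a zigzag of natural equivalences. These change $\Specter_H$ by equivalences and $NH$ by homotopies, so we may assume $H = H_h$. Put
\[
A = B(E,D,\pt) = \int^d E(d) \times N(D \dn d).
\]
Collapsing the spaces $E(d)$ gives a weak equivalence $\pi \colon A \ra B(\pt,D,\pt) = ND$. Collapsing the spaces $N(D \dn d)$ gives a map $\epsilon \colon A \ra \colim E = ND$. This too is a weak equivalence, because the coend against $E$ preserves objectwise weak equivalences, by induction on the cells of $E$. Regard $A$ as a space over $X$ by $h\epsilon$. By \eqref{adj} the functor $\Gamma$ takes colimits to limits, so (F2) gives
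\[
\Specter_H = \int_d \Gamma\bigl(E(d) \times N(D \dn d)\bigr) \cong \Gamma(A) \simeq \Gamma(ND) = \Lift(h,U).
\]

For the second equivalence, the evaluation maps $E(d) \times \Gamma(E(d)) \ra U$ assemble into the right hand square of the commutative diagram
\[
\xymatrix@C=40pt{
V \ar[d] & B(E,D,H) \ar[l] \ar[r] \ar[d] & U \ar[d] \\
N\WW & A \ar[l]_-{NH \circ \pi} \ar[r]^-{h\epsilon} & X.
}
\]
The left hand square is induced by $H$ and by $E \ra \pt$. Consider a vertex $v \in E(d)$ of $A$. By (F3), the map of homotopy fibres at $v$ is the identity of $H(d)$ in the left square, and it is the equivalence $\Gamma(E(d)) \ra \Gamma(v)$ in the right square. Both squares are therefore levelwise homotopy cartesian, and
\[
\Lift(NH,V) \simeq \Lift(\id_A,B(E,D,H)) \simeq \Lift(h,U),
\]
since $\pi$ and $\epsilon$ are weak equivalences. The statement about spaces is the degree zero part.
\end{proof}

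\begin{remark}
This section applies without change to any complete Segal space $Q$ in place of $\Sp$, with $G = \haut(Q)$ and $\mu$ the identity. When $D$ is a point, it reproves the theorem of Dwyer and Kan that the weak equivalence component of $Q$ has the homotopy type $B\haut(Q)$.
\end{remark}

\section{Self-Equivalences of the Category of Spectra} \label{autos}

A linear automorphism of a ring is determined by its value at $1$. It remains to prove the corresponding statement for spectra, theorem~\ref{main}(a). In this section categorical terms have their $\infty$-categorical meaning. We write $\Spc$ and $\Spc_*$ for the categories of spaces and of pointed spaces, and $\Nat$ for the space of natural transformations. We use two facts.
\begin{enumerate}
\item[(F4)] \emph{Spectra are $\Omega$-spectra.} The category $\Sp$ is the limit of the tower $\cdots \xrightarrow{\Omega} \Spc_* \xrightarrow{\Omega} \Spc_*$. Its loop functor is an equivalence, and $\Omega^{\infty} = \Map(S^0,-)$ is the underlying space of the zeroth term. See~\cite[1.4.2--1.4.3]{ha}; for the agreement with the model categories see~\cite[section 4.2]{robalo} and~\cite{hss}.
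\item[(F5)] \emph{The Yoneda lemma.} For a functor $F \colon C \ra \Spc$ and an object $c$, evaluation at $\id_c$ is an equivalence $\Nat(\Map(c,-),F) \ra F(c)$. A self-contained treatment for complete Segal spaces is~\cite{kv}.
\end{enumerate}
Let $\Lex(C)$ denote the category of functors $\Sp \ra C$ that preserve finite limits.

\begin{lemma} \label{lex}
Composition with $\Omega^{\infty}$ is an equivalence $\Lex(\Sp) \ra \Lex(\Spc)$.
\end{lemma}

\begin{proof}
Finite limits in the limit of the tower (F4) are computed termwise. Hence $\Lex(\Sp)$ is the limit of a tower of copies of $\Lex(\Spc_*)$, with transition functor $F \mapsto \Omega \circ F$. The canonical map $F \circ \Omega \ra \Omega \circ F$ is natural in $F$, and it is an equivalence when $F$ preserves finite limits. The transition functor is therefore precomposition with the equivalence $\Omega \colon \Sp \ra \Sp$. So the projection $\Lex(\Sp) \ra \Lex(\Spc_*)$ to the zeroth term is an equivalence.

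Next, $\Lex(\Spc_*)$ is the category of objects of $\Lex(\Spc)$ under the constant functor $\pt = \Map(0,-)$. That functor is initial, since $\Nat(\pt,F) \simeq F(0) \simeq \pt$ by (F5). Thus forgetting base points is also an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $e \colon \haut(\Sp) \ra \Sp_0$ be evaluation at $S^0$. Up to weak equivalence, $e\mu$ is the inclusion of the components of invertible spectra. It follows that $\pi_0\mu$ is injective.

For surjectivity, let $F$ be a self-equivalence of $\Sp$ and put $P = F^{-1}(S^0)$. Write $\Hom(P,-)$ for the function spectrum, the right adjoint of $P \sm -$. Then
\[
\Omega^{\infty} F = \Map(S^0,F(-)) \simeq \Map(P,-) \simeq \Omega^{\infty}\Hom(P,-).
\]
Lemma~\ref{lex} gives $F \simeq \Hom(P,-)$, and passing to left adjoints gives $F^{-1} \simeq P \sm -$. This functor is essentially surjective, so $P$ is invertible. Hence $F^{-1}$, and with it $F$, lies in the subgroup $\mu(\pi_0 G)$.

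Finally, by lemma~\ref{lex} and (F5), the composite
\[
\Nat(\id,\id) \ra \Nat(\Omega^{\infty},\Omega^{\infty}) \ra \Omega^{\infty}(S^0) = \Map(S^0,S^0)
\]
is an equivalence. It takes a transformation to its component at $S^0$. It therefore respects composition and restricts to an equivalence on the invertible components. That restriction is the map induced by $e$ from the loop space of $\haut(\Sp)$ at $\id$ to the loop space of $\Sp_0$ at $S^0$. So $e$ is an isomorphism on $\pi_i$ at the identity for all $i \geq 1$. The same holds for $e\mu$, and hence for $\mu$. Both monoids are grouplike, so $\mu$ is a weak equivalence.
\end{proof}

\end{document}
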